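\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\MAs}{\operatorname{MA}^{s}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The range of the Monge--Amp\`ere operator\\ beyond the class $\E(X,\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which measures carried by pluripolar sets are complex Monge--Amp\`ere measures. We prove that, in dimension at least two, the singular part of a Monge--Amp\`ere measure is singular to every measure $dd^c\psi\wedge(dd^cv)^{n-1}$ with $v$ bounded. Hence the operator is not surjective on any compact K\"ahler manifold or hyperconvex domain. In the opposite direction, on a hyperconvex domain every finite measure carried by analytic sets of codimension at least two is a Monge--Amp\`ere measure. In particular, the volume measure of a subvariety is locally a Monge--Amp\`ere measure if and only if the subvariety is not a hypersurface.
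\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold. Throughout, the dimension $n$ is at least $2$. By a theorem of Guedj and Zeriahi \cite{gz}, a positive measure of mass $\int_X\omega^n$ is the Monge--Amp\`ere measure of a potential in $\E(X,\omega)$ exactly when it does not charge pluripolar sets. Darvas \cite{da} described the same class through singularities. He attached a weak geodesic ray to each $\omega$-psh function $u$, and showed that it is constant precisely when $u\in\E(X,\omega)$. The slope of the energy along this ray is computed from the masses that the cutoffs $\max(u,-t)$ leave on $\{u\le -t\}$.

These results tell us when mass is lost to the singularities of $u$, but not where it can go. That is the other half of the existence problem for the Monge--Amp\`ere equation: \emph{which measures charging pluripolar sets are Monge--Amp\`ere measures?}

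The question is posed in the local domain of definition $\D$ of Cegrell and B\l ocki \cite{ce,b06}. This is the largest class of psh functions on which $\MA(u)=(dd^cu)^n$ is locally defined and continuous along decreasing sequences. For $n=2$ it is $\PSH\cap W^{1,2}_{\rm loc}$. We write $\D(X,\omega)$ for the $\omega$-psh functions whose local potentials lie in $\D$. On a bounded hyperconvex domain $\Omega$, Cegrell's class $\F(\Omega)\subset\D(\Omega)$ consists of the functions with finite mass and zero boundary values in a generalized sense. For $u\in\D$, the part of $\MA(u)$ carried by pluripolar sets is
$$\MAs(u):=\one_{\{u=-\infty\}}\MA(u).$$

On hyperconvex domains, Dirac masses \cite{de} and suitable countable sums of them \cite{ze} are Monge--Amp\`ere measures, as are products of planar measures carried by polar sets. The general tool is the theorem of \AA hag, Cegrell, Czy\.z and Pham \cite{acch}, which produces a solution from a subsolution but does not say when a subsolution exists. For the compact case see \cite{cgz,cg}, and for a recent advance on isolated singularities see \cite{lx}. The closest earlier work is that of \AA hag, Cegrell and Pham \cite{ach}. They considered measures spread over a smooth subvariety of dimension $k<n$, and proved non-existence of solutions under supplementary hypotheses.

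Our first result is an obstruction that needs no assumption on the solution.

\begin{main}[Theorem \ref{obstruction}]\label{A}
Let $u,\psi,v$ be psh on an open subset of $\C^n$, with $u\in\D$ and $v$ locally bounded. Then
$$\MAs(u)\perp dd^c\psi\wedge(dd^cv)^{n-1}.$$
In particular, the restriction of $\MA(u)$ to a smooth complex hypersurface $H$ is carried by a pluripolar subset of $H$.
\end{main}

One might expect the same for subvarieties of every positive dimension. Our second result shows that in higher codimension there is no obstruction at all.

\begin{main}[Theorem \ref{existence}]\label{B}
Let $\Omega\subset\C^n$ be bounded and hyperconvex. Let $\mu$ be a finite positive measure on $\Omega$ whose pluripolar part is carried by countably many locally closed complex submanifolds of codimension at least two. Then $\mu=\MA(u)$ for some $u\in\F(\Omega)$.
\end{main}

Together these theorems decide the existence problem considered in \cite{ach}, in every dimension and codimension. For measures carried by curves in $\C^2$ they lead to a necessary and sufficient condition.

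\begin{main}[Theorem \ref{dichotomy}]\label{C}
Let $\Omega\subset\C^n$ be bounded and hyperconvex, and let $\mu\ne0$ be a finite positive measure on $\Omega$.
\begin{enumerate}
\item[(i)] Suppose $\mu$ is carried by a complex submanifold $Y$ of dimension $k$, and does not charge pluripolar subsets of $Y$. Then $\mu\in\MA(\D(\Omega))$ if and only if $k\neq n-1$.
\item[(ii)] Suppose $n=2$ and $\mu$ is carried by countably many complex curves. Then $\mu\in\MA(\D(\Omega))$ if and only if, on each curve, $\mu$ is carried by a polar set.
\end{enumerate}
When a solution exists, it can be taken in $\F(\Omega)$.
\end{main}

For example, arc length on a real segment is never a Monge--Amp\`ere measure in $\C^2$, and it is one in $\C^n$ for every $n\ge3$. On compact manifolds we obtain a criterion for membership in $\E(X,\omega)$, and the failure of the Calabi--Yau theorem for arbitrary measures. We write $\omega_u=\omega+dd^cu$.

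\begin{main}[Theorem \ref{global}]\label{G}
Let $u\in\D(X,\omega)$. If $\omega_u^n\ll\omega_\psi\wedge\omega_v^{n-1}$ for some $\psi,v\in\PSH(X,\omega)$ with $v$ bounded, then $u\in\E(X,\omega)$. Moreover, on every compact K\"ahler manifold of dimension $n\ge2$ there are positive measures of mass $\int_X\omega^n$ that are not of the form $\omega_u^n$ with $u\in\D(X,\omega)$.
\end{main}

Both main proofs read the singular mass from the decay of $\Capa\{u\le-t\}$. For Theorem \ref{A} we cut this sublevel set along the critical level $\psi=-\ep t^n$, and estimate the two pieces by different methods. For Theorem \ref{B} we assign to the points of the support distinct members of a pencil of hyperplanes, with parameters in a polar Cantor set. This gives a psh function on the blow-up of the base locus, which we then push down by subextension.

Our results stop short of a description of the whole range. We do not know whether the necessary condition of Theorem \ref{A} is also sufficient, nor whether Theorem \ref{B} has an analogue on compact manifolds.

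\section{Preliminaries}

We normalize $dd^c$ so that $dd^c\log|w|=[w=0]$, and write $u_t=\max(u,-t)$ for the cutoff at depth $t$. In this section $\Omega\subset\C^n$ is bounded and hyperconvex.

\subsection{Cegrell's classes}

The class $\E_0(\Omega)$ consists of the bounded psh functions that tend to $0$ at $\partial\Omega$ and have finite Monge--Amp\`ere mass. The class $\F(\Omega)$ consists of the decreasing limits of sequences in $\E_0(\Omega)$ with bounded masses; the sequence can be taken continuous. For $u_i\in\F(\Omega)$ put
$$I(u_0,\dots,u_n)=\int_\Omega(-u_0)\,dd^cu_1\wedge\dots\wedge dd^cu_n .$$
Besides Bedford--Taylor theory \cite{bt}, we use the following facts. Those without a reference are in \cite{ce}.

\begin{enumerate}
\item[(F1)] $\F(\Omega)$ is a convex cone, on which $u\mapsto\MA(u)(\Omega)^{1/n}$ is subadditive. If $u\in\F(\Omega)$ and $u\le v\le0$ with $v$ psh, then $v\in\F(\Omega)$ and its mass is at most that of $u$. A decreasing limit of elements of $\F(\Omega)$ with bounded masses lies in $\F(\Omega)$.

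\item[(F2)] $I$ is symmetric, so it increases when any entry is lowered. For $h\in\E_0(\Omega)$,
$$I(h,u_1,\dots,u_n)\le\prod_{i=1}^n I(h,u_i,\dots,u_i)^{1/n}.$$

\item[(F3)] A finite measure that does not charge pluripolar sets equals $\MA(u)$ for some $u\in\F(\Omega)$. It is also absolutely continuous with respect to $\MA(v)$ for some $v\in\E_0(\Omega)$. This holds in dimension one too.

\item[(F4)] Let $u\in\D(\Omega)$ be negative and let $O\Subset\Omega$ be open. The largest negative psh function $u^O$ with $u^O\le u$ on $O$ lies in $\F(\Omega)$, equals $u$ on $O$, and $\MA(u^O)$ is carried by $\overline O$ (see also \cite{b06}). A psh function that is locally bounded outside a compact subset of $\Omega$ lies in $\D(\Omega)$.

\item[(F5)] If $u\in\D(\Omega)$ and $T$ is a product of $n-1$ factors $dd^cv_i$ with $v_i\in\D(\Omega)$, then $dd^cu\wedge T=dd^cu_t\wedge T$ on $\{u>-t\}$ \cite[Theorem 4.1]{kh}. In particular $\MA(u)=\MA(u_t)$ there, and $\MA(u)-\MAs(u)$ does not charge pluripolar sets.

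\item[(F6)] If $u\le v\le0$ belong to $\D(\Omega)$, then $\MAs(v)\le\MAs(u)$ \cite[Lemma 4.1]{acch}.

\item[(F7)] If $0\le\mu\le\MA(w)$ with $w\in\F(\Omega)$, then $\mu=\MA(u)$ for some $u\in\F(\Omega)$ \cite[Theorem 4.14]{acch}.
\end{enumerate}

We call a measure \emph{solvable} in $\Omega$ if it lies in $\MA(\F(\Omega))$.

\begin{lemma}\label{sums}
A countable sum of solvable measures is solvable, provided its mass is finite.
\end{lemma}

\begin{proof}
Finite sums are solvable by (F7), since $\MA(u+v)\ge\MA(u)+\MA(v)$. Group the terms into finite blocks $\MA(w_l)$ whose masses are $O(2^{-nl})$. By (F1), $w=\sum_lw_l\in\F(\Omega)$. As $\MA(w)\ge\sum_l\MA(w_l)$, we conclude by (F7).
\end{proof}

\subsection{Singular mass and capacity}

Let $\Capa$ be the Bedford--Taylor capacity of $\Omega$. It is subadditive and inner regular. For a compact set $K\subset\Omega$, let $h_K\in\E_0(\Omega)$ be the upper semicontinuous regularization of its relative extremal function. Then $-1\le h_K\le0$, the measure $\MA(h_K)$ is carried by $K$, and
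$$\Capa(K)=\MA(h_K)(K)=I(h_K,\dots,h_K).$$
If $u\in\F(\Omega)$ and $u\le-t$ on $K$, then $u\le th_K$, so (F2) gives
\begin{equation}\label{basic}
t^n\Capa(K)\le\int_\Omega(-h_K)\MA(u).
\end{equation}
The next lemma localizes a known relation between singular mass and capacity; compare \cite{bgz}.

\begin{lemma}\label{cap}
If $u\in\F(\Omega)$, $O\Subset\Omega$ is open, and $c(t)=t^n\Capa(O\cap\{u\le-t\})$, then
$$\MAs(u)(O)\le\liminf_{t\to\infty}c(t)\le\limsup_{t\to\infty}c(t)\le\MAs(u)(\overline O).$$
\end{lemma}

\begin{proof}
By (F5), the measures $\one_{\{u\le-t\}}\MA(u_t)=\MA(u_t)-\one_{\{u>-t\}}\MA(u)$ converge weakly to $\MAs(u)$. Their mass on $O$ is at most $c(t)$, which proves the first inequality.

Applying \eqref{basic} to $u^O$ and to compact subsets of $O\cap\{u\le-t\}$, we get
$$c(t)\le\int_\Omega\min(1,-u^O/t)\MA(u^O).$$
The right side tends to $\MAs(u^O)(\Omega)$. By (F4) and (F6), this is at most $\MAs(u)(\overline O)$.
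\end{proof}

\subsection{Subextension along holomorphic maps}

When $\pi$ is an inclusion, the following is the subextension theorem of Cegrell and Zeriahi \cite{cz}. We adapt their argument.

\begin{lemma}\label{subext}
Let $\Omega'\subset\C^n$ be bounded and hyperconvex. Let $\pi:\Omega'\to\Omega$ be holomorphic, and injective outside a proper analytic subset $A$. For every $U\in\F(\Omega')$ there is $u\in\F(\Omega)$ with $u\circ\pi\le U$.
\end{lemma}

\begin{proof}
Choose continuous $U_j\in\E_0(\Omega')$ decreasing to $U$. The measure $\pi_*\MA(U_j)$ does not charge pluripolar sets, so by (F3) it equals $\MA(v_j)$ with $v_j\in\F(\Omega)$.

We claim that $v_j\circ\pi\le U_j$. Take $t>\sup|U_j|$ and put $f=(v_j)_t\circ\pi$. The map $\pi$ is a biholomorphism from $\Omega'\setminus A$ onto its image, and $\MA(U_j)$ does not charge $A$. Hence by (F5), $\MA(f)\ge\MA(U_j)$ on $\{f>-t\}\supset\{f\ge U_j\}$. Demailly's inequality for the maximum of bounded psh functions gives
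$$\MA(\max(f,U_j))\ge\one_{\{f\ge U_j\}}\MA(f)+\one_{\{f<U_j\}}\MA(U_j)\ge\MA(U_j).$$
Both $\max(f,U_j)$ and $U_j$ vanish at the boundary. The comparison principle gives $f\le U_j$, proving the claim.

Let $u_j$ be the regularized supremum of all negative $v\in\PSH(\Omega)$ with $v\circ\pi\le U_j$. Then $u_j\circ\pi\le U_j$ off $A$, hence everywhere. The $u_j$ decrease, and $u_j\ge v_j$. By (F1) they lie in $\F(\Omega)$ with masses at most that of $U$, and their limit has the required properties.
\end{proof}

\section{An obstruction in codimension one}

In the next two lemmas, $B$ is the unit ball and $O$ is the concentric ball of radius $1/2$. We put $\rho=|z|^2-1$, $\beta=dd^c\rho$ and $\Delta f=dd^cf\wedge\beta^{n-1}$. We fix a negative psh function $\psi$ on a neighborhood of $\overline B$. Capacities are relative to $B$.

\begin{lemma}\label{deep}
For all $u\in\F(B)$ and $\ep>0$,
$$\lim_{t\to\infty}t^n\Capa\big(O\cap\{u\le-t\}\cap\{\psi\le-\ep t^n\}\big)=0 .$$
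\end{lemma}

\begin{proof}
For $w\in\E_0(B)$, B\l ocki's inequality \cite{b93} gives $\int_B(-w)^{n-1}\Delta w\le(n-1)!\,\MA(w)(B)$. Letting $w$ decrease to $u$ and using lower semicontinuity, we find
\begin{equation}\label{blocki}
\int_B(-u)^{n-1}\Delta u<\infty .
\end{equation}

Let $K$ be a compact subset of the set in the statement, and let $a=h_K$. Then
$$a\ge u/t,\qquad a\ge\psi/(\ep t^n),\qquad -1\le a\le0.$$
Let $B'$ be the ball of radius $3/4$. Removing $n-2$ factors of $\MA(a)$ by the Chern--Levine--Nirenberg inequality, and then integrating by parts once against a cutoff function, we obtain
$$\Capa(K)=\int_K\MA(a)\le C\int_{B'}(-a)\Delta a .$$
Here and below $C$ depends only on $n$ and $\psi$. Fix $\delta>0$. The set $\{a\ge-\delta\}$ contributes to the last integral at most
$$\delta\int_{B'}\Delta a\le C\delta\|a\|_{L^1(B)}\le\frac{C\delta}{\ep t^n}.$$
Put $\tau=\delta t/2$. On $\{a<-\delta\}$ we have $u<-2\tau$, and so $u_\tau-u\ge\tau$. By (F2) and (F5),
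$$\tau\int_{\{a<-\delta\}}\Delta a\le\int_B(u_\tau-u)\Delta a=\int_B(-a)(\Delta u-\Delta u_\tau)\le\int_{\{u\le-\tau\}}\Delta u .$$
Combining these estimates gives
$$t^n\Capa(K)\le\frac{C\delta}{\ep}+\frac{C}{\delta^n}\int_{\{u\le-\delta t/2\}}(-u)^{n-1}\Delta u .$$
The right side does not depend on $K$. Since $n\ge2$, \eqref{blocki} shows that $\Delta u$ does not charge $\{u=-\infty\}$ and that the last integral tends to $0$ as $t\to\infty$. It remains to let $\delta\to0$.
\end{proof}

\begin{lemma}\label{shallow}
Let $v\in\E_0(B)$ satisfy $M:=\int_B(-\psi)\MA(v)<\infty$. Let $u\in\F(B)$ satisfy $\MA(u)\le dd^c\psi\wedge(dd^cv)^{n-1}$. Then for all $t,\ep>0$,
$$t^n\Capa\big(O\cap\{u\le-t\}\cap\{\psi>-\ep t^n\}\big)\le M\ep^{1/(n-1)} .$$
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of this set, and put $a=h_K$ and $c=t^n\Capa(K)$. As $\MA(a)$ is carried by $K$,
$$\int_B(-\psi)\MA(a)\le\ep c.$$
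The functions $\psi_j=\max(\psi,j\rho)\in\E_0(B)$ decrease to $\psi$. Using \eqref{basic}, the lower semicontinuity of $-a$, and (F2), we obtain
$$c\le\int_B(-a)\,dd^c\psi\wedge(dd^cv)^{n-1}\le\liminf_jI(\psi_j,a,v,\dots,v)\le(\ep c)^{1/n}M^{(n-1)/n}.$$
Hence $c\le M\ep^{1/(n-1)}$.
\end{proof}

\begin{theorem}\label{obstruction}
Let $u,\psi,v$ be psh on an open subset of $\C^n$, with $u\in\D$ and $v$ locally bounded. Then $\MAs(u)\perp dd^c\psi\wedge(dd^cv)^{n-1}$. In particular, the restriction of $\MA(u)$ to a smooth complex hypersurface $H$ is carried by a pluripolar subset of $H$.
\end{theorem}

\begin{proof}
Suppose the two measures are not mutually singular, so that their minimum is non-zero. After an affine change of coordinates, the functions are defined near $\overline B$ and
$$\mu:=\one_O\min\big(\MAs(u),\,dd^c\psi\wedge(dd^cv)^{n-1}\big)\ne0 .$$
Subtracting constants, we may assume $u,\psi,v\le-1$ near $\overline B$. Replace $v$ by $\max(v,A\rho)$, with $A$ so large that $v$ is unchanged on $O$. Then $v\in\E_0(B)$, and $v$ is smooth near $\partial B$. By the Chern--Levine--Nirenberg inequality, $\int_B(-\psi)\MA(v)<\infty$.

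By (F4) and (F7), $\mu=\MA(w)$ for some $w\in\F(B)$. As $\mu$ is carried by a pluripolar set, $\mu=\MAs(w)$. Lemmas \ref{cap}, \ref{deep} and \ref{shallow}, applied to $w$, give
$$\mu(O)\le\liminf_{t\to\infty}t^n\Capa(O\cap\{w\le-t\})\le M\ep^{1/(n-1)}$$
for every $\ep>0$. This is a contradiction.

For the last statement, note that $\one_H\MA(u)\le\MAs(u)$. Write $\one_H\MA(u)=\mu'+\mu''$, where $\mu''$ is carried by a pluripolar subset of $H$ and $\mu'$ charges no such set. Choose local coordinates with $H=\{z_n=0\}$. By (F3) in dimension $n-1$, there is locally a bounded psh function $v(z_1,\dots,z_{n-1})$ with
$$\mu'\ll(dd^cv)^{n-1}\otimes\delta_0=dd^c\log|z_n|\wedge(dd^cv)^{n-1}.$$
The first statement now gives $\mu'=0$.
\end{proof}

\section{A construction in codimension two}

\begin{theorem}\label{existence}
Let $\Omega\subset\C^n$ be bounded and hyperconvex. Let $\mu$ be a finite positive measure on $\Omega$ whose pluripolar part is carried by countably many locally closed complex submanifolds of codimension at least two. Then $\mu$ is solvable in $\Omega$.
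\end{theorem}

We first treat a model case. Put $d=n-1$ and
$$\Omega_0=\{(z,w)\in\C^d\times\C:\ |z|<1,\ |w|<1\}.$$
Let $\Sigma=\{-1,1\}^{\mathbb N}$, with the uniform product measure $\kappa$. For $j\ge0$ set
$$R_j=e^{-4j-4},\qquad r_j=\eta R_j^2,\qquad t_j=4j+2,$$
where $\eta=\eta(n)\in(0,1)$ is fixed in Lemma \ref{floors}. Finally, let
$$Z=\{z\in\C^d:\ z_d=0,\ |z|\le r_0/2\}.$$
We identify $Z$ with $Z\times\{0\}\subset\Omega_0$, which lies in the codimension two subspace $\{z_d=w=0\}$.

\begin{proposition}\label{model}
For every continuous map $x:\Sigma\to Z$ there is $u\in\F(\Omega_0)$ with
$$\MAs(u)\ge\frac{1}{2\cdot6^n}\,x_*\kappa .$$
\end{proposition}

The proof takes three lemmas. Choose integers $0=k_0<k_1<\cdots$ such that $|x(\sigma)-x(\sigma')|\le r_j$ whenever $\sigma$ and $\sigma'$ share their first $k_j$ letters. A word $\nu$ of length $k_j$ is said to have \emph{level} $j$, and its \emph{children} are its extensions of level $j+1$. Put
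$$x_\nu=x(\nu,1,1,\dots),\qquad f_\nu(z)=\log|z-x_\nu|+|z-x_\nu| .$$

The first lemma moves a logarithmic pole from $x_\nu$ to the point attached to a child of $\nu$, without changing the function above depth $t_j$.

\begin{lemma}\label{floors}
If $\eta$ is small enough, there are psh functions $g_\nu$ on $\C^d$, with $e^{g_\nu}$ continuous and $g_\emptyset=f_\emptyset$, such that for every $\nu$ of level $j$ and every child $\nu'$ of $\nu$:
\begin{enumerate}
\item[(i)] $g_\nu=f_\nu$ on $B(x_\nu,20R_j)$;
\item[(ii)] $g_{\nu'}=g_\nu$ outside $B(x_\nu,2R_j)$, and both functions are at most $-t_j$ on this ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\theta:\mathbb R\to[0,1]$, equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. Given $g_\nu$ satisfying (i), define $g_{\nu'}=f_{\nu'}$ on $B(x_\nu,R_j)$, and
$$g_{\nu'}=g_\nu+\theta(|z-x_\nu|/R_j)\,(f_{\nu'}-f_\nu)$$
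elsewhere. On the shell $R_j\le|z-x_\nu|\le2R_j$ we have $g_\nu=f_\nu$, and the Levi form of $f_\nu$ is at least $1/(8R_j)$. Since $|x_{\nu'}-x_\nu|\le r_j$, the second derivatives of the added term are $O(r_jR_j^{-3})=O(\eta/R_j)$. So $g_{\nu'}$ is psh if $\eta$ is small, independently of $j$.

Property (i) for $\nu'$ holds because $20R_{j+1}+r_j<R_j$. On $B(x_\nu,2R_j)$ both functions are at most $\log(3R_j)+3R_j<-t_j$, which gives (ii).
\end{proof}

The second lemma constructs a polar Cantor set whose pieces separate at a much smaller depth than $t_j$.

\begin{lemma}\label{walls}
There are a subharmonic function $\Psi\le\log^+|\lambda|+C$ on $\C$, with $e^\Psi$ continuous, and open discs $D_\nu\Subset\{|\lambda|<1/2\}$, indexed by the words of level $j\ge1$, such that:
\begin{enumerate}
\item[(i)] discs of the same level have disjoint closures, and $D_{\nu'}\Subset D_\nu$ if $\nu'$ is a child of $\nu$;
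\item[(ii)] $\Psi\ge-j$ outside the discs of level $j$;
\item[(iii)] $dd^c\Psi_{t_j}$ is carried by $\{\Psi\le-t_j\}$ and gives mass $2^{-k_j}$ to each disc of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\rho_i=10^{-i}\exp(-2^{k_j})$ for $k_j<i\le k_{j+1}$, so that $\rho_{i+1}\le\rho_i/10$. Put
$$\lambda(\sigma)=\sum_{i\ge1}\sigma_i\rho_i,\qquad\Lambda=\lambda(\Sigma),\qquad\Psi(\lambda)=8+\int_\Sigma\log|\lambda-\lambda(\sigma)|\,d\kappa(\sigma).$$
If $\sigma$ and $\sigma'$ first differ at the $i$-th letter, then $\rho_i\le|\lambda(\sigma)-\lambda(\sigma')|\le3\rho_i$. For fixed $\sigma'$ this event has probability $2^{-i}$. Also,
\begin{equation}\label{half}
\frac12\le\sum_{k_j<i\le k_{j+1}}2^{k_j-i}\le1 .
\end{equation}
The lower bound in \eqref{half} shows that $\Psi=-\infty$ on $\Lambda$. Since $\Psi$ is harmonic off $\Lambda$, $e^\Psi$ is continuous.

For $\nu$ of length $k=k_j$, let $D_\nu$ be the disc with center $\sum_{i\le k}\nu_i\rho_i$ and radius $\rho_k/2$. The points $\lambda(\sigma)$ with $\sigma$ extending $\nu$ lie within $\rho_k/9$ of the center, and (i) follows.

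Let $\lambda$ lie outside the discs of level $j$, and let $\lambda(\sigma')$ be a nearest point of $\Lambda$. Then $|\lambda-\lambda(\sigma)|\ge\rho_k/3$ for all $\sigma$. Moreover $|\lambda-\lambda(\sigma)|\ge\rho_i/2$ if $\sigma$ first differs from $\sigma'$ at the $i$-th letter. By the upper bound in \eqref{half},
$$\Psi(\lambda)\ge8-\log3+\sum_{i\le k}2^{-i}\log\rho_i+2^{-k}\log\rho_k\ge8-\log3-\tfrac52\log10-j-\tfrac12\ge-j .$$
This proves (ii).

The function $\Psi$ is harmonic on the open set $\{\Psi>-t_j\}$, and this set contains $\partial D_\nu$ by (ii). So $dd^c\Psi_{t_j}$ vanishes on that set, and it gives $D_\nu$ the same mass as $dd^c\Psi$ does. This proves (iii).
\end{proof}

\begin{lemma}\label{glue}
There is a psh function $U$ on $\C^d\times\C$ with the following properties. It is locally bounded outside $\{|z|\le1/2,\ |\lambda|\le1/2\}$, and $U\le\log^+|\lambda|+C$ for $|z|\le1$. For each $j\ge1$ the cutoff $U_{t_j}$ is continuous, and for $\nu$ of level $j$,
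\begin{equation}\label{Ueq}
U_{t_j}(z,\lambda)=\max(\Psi(\lambda),g_\nu(z),-t_j)\qquad\text{on }\C^d\times D_\nu .
\end{equation}
\end{lemma}

\begin{proof}
Put $D_\emptyset=\C$ and $U^{(0)}=\max(\Psi,g_\emptyset)$. Define $U^{(j+1)}=\max(\Psi,g_{\nu'})$ on $\C^d\times D_{\nu'}$ for each $\nu'$ of level $j+1$, and $U^{(j+1)}=U^{(j)}$ elsewhere.

Let $\nu'$ be a child of $\nu$. Near $\partial D_{\nu'}$ we have $\Psi>-t_j$, because $j+1<t_j$. By Lemma \ref{floors}(ii), $\max(\Psi,g_{\nu'})=\max(\Psi,g_\nu)=U^{(j)}$ there. Hence $U^{(j+1)}$ is psh, with continuous exponential.

The same property shows that $\max(U^{(j+1)},-t_j)=\max(U^{(j)},-t_j)$. So the functions $\max(U^{(j)},-t_j)$ decrease to a psh function $U$ with $U_{t_j}=\max(U^{(j)},-t_j)$. This gives \eqref{Ueq} and the upper bound. Finally $U\ge\Psi$, and $U\ge g_\emptyset$ for $|z|\ge1/2$, which gives local boundedness.
\end{proof}

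\begin{proof}[Proof of Proposition \ref{model}]
Choose $C_0>0$ with $U<C_0$ on $\Omega_0$. By (F4) there is an element of $\F(\Omega_0)$ that equals $U-C_0$ on $\{|z|<2/3,\ |\lambda|<2/3\}$. Apply Lemma \ref{subext} to this element and to the blow-down map
$$\pi:\Omega_0\to\Omega_0,\qquad\pi(z,\lambda)=(z,\lambda z_d),$$
which is injective off $\{z_d=0\}$. We obtain $u\in\F(\Omega_0)$ with $u\circ\pi\le U$ on $\{|z|<2/3,\ |\lambda|<2/3\}$. We will bound the capacity of the sublevel sets of $u$ from below.

Define $s_j$ by $\log s_j+s_j=-t_j$. Then $e^{-t_j-1}<s_j<e^{-t_j}<8R_j$. Fix $\alpha=\alpha(d)>0$ such that $\{|z_d|\ge\alpha\}$ contains at least half of the area of the unit sphere of $\C^d$. For $\nu$ of level $j\ge1$, consider the compact set
$$S_\nu=\{|z-x_\nu|=s_j,\ |z_d|\ge\alpha s_j\}\times\big(D_\nu\cap\{\Psi\le-t_j\}\big).$$
By \eqref{Ueq} and Lemma \ref{floors}(i), $U\le-t_j$ on $S_\nu$. Therefore
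\begin{equation}\label{low}
u\le-t_j\quad\text{on }\pi(S_\nu).
\end{equation}

Put $\Phi_j=\Psi_{t_j}+U_{t_j}$. Then $\MA(\Phi_j)\ge dd^c\Psi_{t_j}\wedge(dd^cU_{t_j})^d$. Since $\Psi$ depends only on $\lambda$, the last measure is the integral of the slice measures $(dd^c_zU_{t_j}(\cdot,\lambda))^d$ against $dd^c\Psi_{t_j}(\lambda)$. This is clear for smooth functions, and follows for continuous ones by locally uniform approximation.

For $\lambda\in D_\nu\cap\{\Psi\le-t_j\}$, the slice $U_{t_j}(\cdot,\lambda)$ equals the radial function $\max(f_\nu,-t_j)$ on $B(x_\nu,20R_j)$. On the sphere $|z-x_\nu|=s_j$, its Monge--Amp\`ere measure is uniform and has mass $(1+s_j)^d\ge1$. As the last coordinate of $x_\nu$ vanishes, Lemma \ref{walls}(iii) gives
\begin{equation}\label{mass}
\MA(\Phi_j)(S_\nu)\ge\tfrac12\,2^{-k_j}.
\end{equation}

Now define on $\Omega_0\setminus\{z_d=0\}$ the continuous psh function
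$$T_j(z,w)=\Phi_j(z,w/z_d)+2\log|z_d| .$$
Since $\Phi_j\le2\log^+|\lambda|+C$, it is bounded above uniformly in $j$, and so extends to a psh function on $\Omega_0$. For large $j$, we have on $\pi(S_\nu)$
$$T_j\ge-2t_j+2\log(\alpha s_j)>-5t_j.$$
Thus $\max(T_j,-5t_j)$ has oscillation at most $6t_j$ and equals $T_j$ near $\pi(S_\nu)$. There $\log|z_d|$ is pluriharmonic, so $\MA(T_j)=\pi_*\MA(\Phi_j)$. The sets $\pi(S_\nu)$ of a given level are disjoint. Hence \eqref{mass} gives, for large $j$ and any set $\mathcal N$ of words of level $j$,
\begin{equation}\label{lowercap}
t_j^n\Capa\Big(\bigcup_{\nu\in\mathcal N}\pi(S_\nu)\Big)\ge\frac{2^{-k_j}\,\#\mathcal N}{2\cdot6^n}.
\end{equation}

Let $A\subset Z$ be compact, and let $O\Subset\Omega_0$ be an open neighborhood of $A$. Let $\mathcal N$ consist of the words of level $j$ that have an extension in $x^{-1}(A)$. Then $2^{-k_j}\#\mathcal N\ge x_*\kappa(A)$. For $\nu\in\mathcal N$, the set $\pi(S_\nu)$ lies within distance $r_j+2s_j$ of $A$, hence in $O$ when $j$ is large. By \eqref{low}, \eqref{lowercap} and Lemma \ref{cap},
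$$\MAs(u)(\overline O)\ge\frac{x_*\kappa(A)}{2\cdot6^n}.$$
Letting $\overline O$ shrink to $A$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By (F3) and Lemma \ref{sums}, we may discard the non-pluripolar part of $\mu$ and cut the rest into countably many pieces. So we may assume that $\mu$ is a probability measure carried by $\iota(Z)$, where $\iota:\Omega_0\to\Omega$ is an open holomorphic embedding.

Every Borel probability measure on $Z$ is of the form $x_*\kappa$ for a Borel map $x:\Sigma\to Z$. Choose $x$ with $\mu=\iota_*x_*\kappa$. By Lusin's theorem there are disjoint compact sets $\Sigma_l$, covering almost all of $\Sigma$, on each of which $x$ is continuous. As $Z$ is compact and convex, $x|_{\Sigma_l}$ extends to a continuous map $x^l:\Sigma\to Z$. Then
$$x_*(\one_{\Sigma_l}\kappa)\le x^l_*\kappa .$$
By Proposition \ref{model} and rescaling, there is $u_l\in\F(\Omega_0)$ with $\MAs(u_l)\ge x^l_*\kappa$. Lemma \ref{subext} provides $v_l\in\F(\Omega)$ with $v_l\circ\iota\le u_l$. By (F6) in $\Omega_0$,
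$$\MA(v_l)\ge\iota_*x_*(\one_{\Sigma_l}\kappa).$$
The measures on the right are therefore solvable by (F7). Their sum is $\mu$, and Lemma \ref{sums} applies.
\end{proof}

\section{Measures on subvarieties and the class $\E(X,\omega)$}

\begin{theorem}\label{dichotomy}
Let $\Omega\subset\C^n$ be bounded and hyperconvex, and let $\mu\ne0$ be a finite positive measure on $\Omega$.
\begin{enumerate}
\item[(i)] Suppose $\mu$ is carried by a complex submanifold $Y$ of dimension $k$, and does not charge pluripolar subsets of $Y$. Then $\mu\in\MA(\D(\Omega))$ if and only if $k\neq n-1$.
\item[(ii)] Suppose $n=2$ and $\mu$ is carried by countably many complex curves. Then $\mu\in\MA(\D(\Omega))$ if and only if, on each curve, $\mu$ is carried by a polar set.
\end{enumerate}
When a solution exists, it can be taken in $\F(\Omega)$.
\end{theorem}

\begin{proof}
Part (i) follows from (F3) if $k=n$, from Theorem \ref{obstruction} if $k=n-1$, and from Theorem \ref{existence} if $k\le n-2$.

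In (ii), necessity follows from Theorem \ref{obstruction}. Sufficiency comes from the usual product construction, which we recall. The singular points of the curves form a countable set and are handled by Theorem \ref{existence}. By Lemma \ref{sums}, we may then work in a coordinate bidisc in which $\mu=\mu_1\otimes\delta_0$, with $\mu_1$ supported on a compact polar set.

Let $p$ be the logarithmic potential of $\mu_1$. Then $dd^cp_t$ is carried by $\{p\le-t\}$. The function $u=\max(p(z),\log|w|)$ is locally bounded outside a compact set, so it lies in $\D$. B\l ocki's product formula \cite{b00} gives
$$\MA(u_t)=dd^cp_t\otimes dd^c\max(\log|w|,-t).$$
Letting $t\to\infty$, we get $\MA(u)=\mu$. We pass from the bidisc to $\Omega$ by (F4), Lemma \ref{subext}, (F6) and (F7), as in the proof of Theorem \ref{existence}.
\end{proof}

\begin{theorem}\label{global}
Let $u\in\D(X,\omega)$. If $\omega_u^n\ll\omega_\psi\wedge\omega_v^{n-1}$ for some $\psi,v\in\PSH(X,\omega)$ with $v$ bounded, then $u\in\E(X,\omega)$. Moreover, on every compact K\"ahler manifold of dimension $n\ge2$ there are positive measures of mass $\int_X\omega^n$ that are not of the form $\omega_u^n$ with $u\in\D(X,\omega)$.
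\end{theorem}

\begin{proof}
By continuity along the decreasing sequence $\max(u,-j)$, the measure $\omega_u^n$ has mass $\int_X\omega^n$. By (F5), its restriction to $\{u>-\infty\}$ is the non-pluripolar Monge--Amp\`ere measure of $u$. So $u\in\E(X,\omega)$ if and only if $\omega_u^n$ does not charge $\{u=-\infty\}$. Under our hypothesis this follows from Theorem \ref{obstruction}, applied to local potentials.

For the second statement, take a coordinate chart and a small ball in the hyperplane $\{z_n=0\}$. By Theorem \ref{obstruction}, no measure $\omega_u^n$ with $u\in\D(X,\omega)$ dominates a positive multiple of Lebesgue measure on this ball.
\end{proof}

By \cite{da}, the first conclusion of Theorem \ref{global} has two equivalent forms. The weak geodesic ray attached to $u$ is constant, and $P_{[u]}(\phi)=\phi$ for every continuous $\omega$-psh function $\phi$. Thus a potential in $\D(X,\omega)$ generates a non-constant ray only if its Monge--Amp\`ere measure has a non-zero part that is singular to all the measures $\omega_\psi\wedge\omega_v^{n-1}$ with $v$ bounded.

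\begin{thebibliography}{99}

\bibitem{acch} P. \AA hag, U. Cegrell, R. Czy\.z, H. H. Pham, Monge--Amp\`ere measures on pluripolar sets, J. Math. Pures Appl. 92 (2009), 613--627.

\bibitem{ach} P. \AA hag, U. Cegrell, H. H. Pham, Monge--Amp\`ere measures on subvarieties, J. Math. Anal. Appl. 423 (2015), 94--105.

\bibitem{bt} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem{bgz} S. Benelkourchi, V. Guedj, A. Zeriahi, Plurisubharmonic functions with weak singularities, in: Complex analysis and digital geometry, Uppsala Universitet, 2009, 57--74.

\bibitem{b93} Z. B\l ocki, Estimates for the complex Monge--Amp\`ere operator, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem{b00} Z. B\l ocki, Equilibrium measure of a product subset of $\C^n$, Proc. Amer. Math. Soc. 128 (2000), 3595--3599.

\bibitem{b06} Z. B\l ocki, The domain of definition of the complex Monge--Amp\`ere operator, Amer. J. Math. 128 (2006), 519--530.

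\bibitem{ce} U. Cegrell, The general definition of the complex Monge--Amp\`ere operator, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem{cz} U. Cegrell, A. Zeriahi, Subextension of plurisubharmonic functions with bounded Monge--Amp\`ere mass, C. R. Math. Acad. Sci. Paris 336 (2003), 305--308.

\bibitem{cg} D. Coman, V. Guedj, Quasiplurisubharmonic Green functions, J. Math. Pures Appl. 92 (2009), 456--475.

\bibitem{cgz} D. Coman, V. Guedj, A. Zeriahi, Domains of definition of Monge--Amp\`ere operators on compact K\"ahler manifolds, Math. Z. 259 (2008), 393--418.

\bibitem{da} T. Darvas, Weak geodesic rays in the space of K\"ahler potentials and the class $\E(X,\omega)$, J. Inst. Math. Jussieu 16 (2017), 837--858.

\bibitem{de} J.-P. Demailly, Mesures de Monge--Amp\`ere et mesures pluriharmoniques, Math. Z. 194 (1987), 519--564.

\bibitem{gz} V. Guedj, A. Zeriahi, The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions, J. Funct. Anal. 250 (2007), 442--482.

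\bibitem{lx} L. Li, M. Xia, A counterexample to the zero-mass conjecture, arXiv:2607.26549.

\bibitem{kh} V. K. Nguyen, H. H. Pham, A comparison principle for the complex Monge--Amp\`ere operator in Cegrell's classes and applications, Trans. Amer. Math. Soc. 361 (2009), 5539--5554.

\bibitem{ze} A. Zeriahi, Pluricomplex Green functions and the Dirichlet problem for the complex Monge--Amp\`ere operator, Michigan Math. J. 44 (1997), 579--596.

\end{thebibliography}
\end{document}
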